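\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\len}{length}
\newcommand{\claim}[1]{\par\medskip\noindent\textit{Claim #1.}\quad}

\title{Unbounded Metric Spaces Embeddable into the Gromov--Hausdorff Space}
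\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be the Gromov--Hausdorff space of compact metric spaces. Fukano showed that a separable bounded metric space embeds isometrically into $\M$ exactly when its Kuratowski and Hausdorff measures of noncompactness agree. We extend this theorem to unbounded spaces that satisfy a condition at infinity, which holds for instance in every ultrametric space. We deduce an exact formula for the optimal bi-Lipschitz distortion of an arbitrary separable metric space in $\M$. The formula characterizes all spaces that embed almost isometrically. It also shows that every separable metric space embeds with distortion $2+\eps$, and that $2$ is best possible. Finally, we show that the isometric theorem fails if any fixed additive error is allowed in the condition at infinity, and that the orthant $[0,\infty)^n$ with the supremum metric embeds isometrically if and only if $n\le2$.
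\end{abstract}

\section{Introduction}\label{sec:intro}

We write $\M$ for the Gromov--Hausdorff space, whose points are the nonempty compact metric spaces up to isometry. This paper studies which metric spaces, bounded or not, can be placed inside $\M$, either isometrically or with small distortion.

Iliadis, Ivanov and Tuzhilin \cite{IIT} embedded every finite metric space isometrically into $\M$, and Fukano \cite{FukanoCompact} did the same for every compact one. Fukano then characterized the bounded spaces that embed \cite[Theorem~1.1]{FukanoBounded} and asked what happens when boundedness is dropped \cite[Problem~3.8]{FukanoBounded}. Only individual examples seem to be known in that case. The real line does not embed \cite[Corollary~9]{BIT}, whereas a construction of Byakuno \cite{Byakuno} embeds the cone of nonincreasing null sequences. If noncompact spaces are admitted as points of the target, all obstructions disappear \cite{ITclass,FukanoExtended}.

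For the target $\M$ there is a simple obstruction at infinity. Fix a point $o$ of a metric space $X$ and put
\[
 \Theta(x,y)=\max\{d(o,x),d(o,y)\}-d(x,y).
\]
If $X$ embeds isometrically into $\M$, then $\Theta$ is bounded below. We use a stronger form of this requirement. Say that $X$ satisfies \emph{condition $(A)$} if, for every nonempty bounded $S\subseteq X$ and every $\eta>0$, there is a bounded set $T\subseteq X$ such that
\begin{equation}\label{eq:A}
 d(x,y)\le\max\{d(x,S),d(y,S)\}+\eta\qquad(x,y\in X\setminus T).
\end{equation}
Condition $(A)$ holds whenever $\Theta(x,y)\to+\infty$ as $x$ and $y$ both tend to infinity. It holds for all bounded spaces, all ultrametric spaces, and all Euclidean cones of angular diameter less than $\pi/3$; see Lemma~\ref{lem:examples}.

Fukano's coloring condition $(F)$ and the measures of noncompactness $\alpha_X,\chi_X$ are recalled in Section~\ref{sec:prelim}. Our main theorem contains \cite[Theorem~1.1]{FukanoBounded} as its bounded case.

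\begin{theorem}\label{thm:main}
For a separable metric space $X$ satisfying condition $(A)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $X$ admits an isometric embedding into $(\M,\dGH)$.
\item Condition $(F)$ holds in $X$.
\item $\alpha_X(\overline B_X(o,r))\le r$ for all $o\in X$ and $r>0$.
\item $\alpha_X(S)=\chi_X(S)$ for all nonempty bounded $S\subseteq X$.
\end{enumerate}
\end{theorem}

From this we obtain a complete solution of the bi-Lipschitz form of the problem, with no hypothesis at infinity. Let $c_\M(X)$ be the infimum of the distortions of bi-Lipschitz embeddings of $X$ into $\M$.

\begin{theorem}[Distortion formula]\label{thm:distortion}
For every separable metric space $X$ and any $o\in X$,
\[
 c_\M(X)=\max\left\{1,\ \sup_{x\in X,\ r>0}\frac{\alpha_X(\overline B_X(x,r))}{r},\
 \limsup_{r\to\infty}\frac{\diam\overline B_X(o,r)}{r}\right\}.
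\]
The infimum defining $c_\M(X)$ is attained when $X$ is bounded.
\end{theorem}

Thus an arbitrary metric space embeds into $\M$ with distortion $1+\eps$ for every $\eps>0$ if and only if it is separable, satisfies (iii), and has $\diam\overline B_X(o,r)\le(1+o(1))r$ as $r\to\infty$. Moreover, $c_\M(X)\le2$ for every separable $X$, with equality for $\RR$ and for the bounded set $\{0,e_1,e_2,\ldots\}\subseteq\ell^1$. So $\M$ is bi-Lipschitz universal for separable metric spaces, with the same optimal constant that Kalton and Lancien \cite{KL} found for $c_0$.

It is natural to guess that Theorem~\ref{thm:main} remains true when $(A)$ is replaced by the necessary condition that $\Theta$ be bounded below. This is false.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item For each $\eps>0$ there is a proper metric space that satisfies \textup{(ii)--(iv)}, and satisfies the requirement in $(A)$ for all $S$ and all $\eta\ge\eps$, but admits no isometric embedding into $\M$.
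\item The orthant $[0,\infty)^n$ with the supremum metric satisfies \textup{(ii)--(iv)}, and $\Theta\ge0$ for $o=0$. It admits an isometric embedding into $\M$ if and only if $n\le2$.
\end{enumerate}
\end{theorem}

The quadrant fails $(A)$, so $(A)$ is not necessary. We do not classify the isometrically embeddable spaces that fail $(A)$, and this part of Fukano's problem remains open.

Section~\ref{sec:prelim} fixes notation. The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:distortion} and~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Metric spaces are nonempty, $\NN=\{1,2,\ldots\}$, and $\overline B_X(o,r)$ is the closed ball with center $o$ and radius $r$. The symbol $\|\cdot\|$ always denotes the supremum norm.

\begin{definition}[{\cite{FukanoBounded}}]
A metric space $X$ satisfies \emph{condition $(F)$} if, for all $o\in X$ and $\eta>0$, its points can be colored with finitely many colors so that $d(x,y)\le\max\{d(o,x),d(o,y)\}+\eta$ whenever $x$ and $y$ have the same color.
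\end{definition}

\begin{definition}
For a nonempty bounded set $S\subseteq X$, the \emph{Kuratowski} and \emph{Hausdorff measures of noncompactness} are
\begin{align*}
 \alpha_X(S)&=\inf\{r:S\text{ is a finite union of sets of diameter at most }r\},\\
 \chi_X(S)&=\inf\{r:S\text{ is covered by finitely many closed $r$-balls of }X\}.
\end{align*}
Clearly $\chi_X\le\alpha_X$. We call condition (iii) of Theorem~\ref{thm:main} the \emph{ball condition}.
\end{definition}

\begin{definition}
A \emph{correspondence} between $K$ and $K'$ is a subset $R\subseteq K\times K'$ that projects onto both factors. For bounded pseudometric spaces $K,K'$, put
\[
 \dis R=\sup_{(p,p'),(q,q')\in R}|d(p,q)-d(p',q')|,\qquad \rho(K,K')=\inf_R\dis R.
\]
\end{definition}

\begin{proposition}[{\cite[Section~7.3]{BBI}, \cite{Tuzhilin}}]\label{prop:gh}
The space $(\M,\dGH)$ is a separable metric space, $\rho=2\dGH$ on $\M$, and
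\begin{equation}\label{eq:diam}
 |\diam K-\diam K'|\le\rho(K,K')\le\max\{\diam K,\diam K'\}.
\end{equation}
\end{proposition}

Multiplying the metrics of all compact spaces by a constant multiplies $\rho$ by the same constant. Hence $(\M,\rho)$ is isometric to $(\M,\dGH)$, and \emph{from now on $\M$ carries the metric $\rho$}. For the same reason, $c_\M(X)$ is the infimum of those $D\ge1$ for which some map $x\mapsto K_x\in\M$ satisfies
\begin{equation}\label{eq:bilip}
 D^{-1}d(x,y)\le\rho(K_x,K_y)\le d(x,y)\qquad(x,y\in X).
\end{equation}
A totally bounded pseudometric space is at $\rho$-distance zero from the completion of its metric quotient, which is compact. We may therefore use such spaces to represent points of $\M$.

\begin{lemma}\label{lem:examples}
If $X$ embeds isometrically into $\M$, then $\Theta$ is bounded below. Condition $(A)$ holds if $X$ is bounded, if $X$ is ultrametric, or if
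\begin{equation}\label{eq:theta}
 \Theta(x,y)\to+\infty\quad\text{as}\quad\min\{d(o,x),d(o,y)\}\to\infty.
\end{equation}
Every Euclidean cone of angular diameter $\vartheta<\pi/3$ satisfies \eqref{eq:theta}.
\end{lemma}

\begin{proof}
If $x\mapsto K_x$ is isometric, then \eqref{eq:diam} gives $\Theta\ge-\diam K_o$. For bounded $X$, take $T=X$. In an ultrametric space, $d(x,S)>\diam S$ implies that $d(x,s)=d(x,S)$ for every $s\in S$, and \eqref{eq:A} follows. Under \eqref{eq:theta}, use $d(x,S)\ge d(o,x)-\sup_{s\in S}d(o,s)$. Finally, for points of the cone with Euclidean norms $|x|\le|y|$, the law of cosines gives $|x-y|\le|y|-(\cos\vartheta-\frac12)|x|$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We begin with the implications that need no construction. The first two propositions are small modifications of \cite[Propositions~3.1 and~3.2]{FukanoBounded}, and we include their short proofs.

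\begin{proposition}\label{prop:intrinsic}
In every metric space, \textup{(ii)}$\Rightarrow$\textup{(iii)}$\Leftrightarrow$\textup{(iv)}. If \textup{(iii)} holds, then for all $o\in X$ and $\eta>0$ every bounded set is a finite union of sets $C$ with
\begin{equation}\label{eq:cover}
 \diam C\le d(o,x)+\eta\qquad(x\in C).
\end{equation}
Under condition $(A)$, \textup{(iii)} implies \textup{(ii)}.
\end{proposition}

\begin{proof}
Under (ii), the color classes cut $\overline B_X(o,r)$ into sets of diameter at most $r+\eta$, which gives (iii). Under (iii), a set covered by finitely many $r$-balls has $\alpha_X\le r$, which gives (iv). Applying (iv) to a ball gives (iii).

Assume (iii) and put $\eps=\eta/2$. Each set $\{x:j\eps\le d(o,x)<(j+1)\eps\}$ is a finite union of sets of diameter at most $(j+2)\eps$, and these satisfy \eqref{eq:cover}. If $(A)$ also holds, take $T$ as in \eqref{eq:A} for $S=\{o\}$. Color $T$ by means of sets satisfying \eqref{eq:cover}, and give $X\setminus T$ one further color.
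\end{proof}

\begin{proposition}[Fukano]\label{prop:necessary}
The space $\M$, and hence every subspace of $\M$, satisfies the ball condition.
\end{proposition}

\begin{proof}
Cover $O\in\M$ by $N$ nonempty sets of diameter at most $\eps$. If $\rho(O,K)\le r$, a correspondence carries them to a cover $K_1,\ldots,K_N$ of $K$ by nonempty sets of diameter at most $r+2\eps$. The map $\tau_K(p)=(d(p,K_j))_{j\le N}$ takes values in $[0,r+\diam O]^N$ and satisfies
\[
 0\le d(p,q)-\|\tau_K(p)-\tau_K(q)\|\le r+2\eps;
\]
for the upper bound, use an index $j$ with $q\in K_j$. Divide the cube into finitely many cells of diameter at most $\eps$, and group the spaces $K$ according to which cells meet $\tau_K(K)$. For two spaces in one group, relate the points whose images lie in the same cell. This correspondence has distortion at most $r+4\eps$.
\end{proof}

It remains to prove (iii)$\Rightarrow$(i). The construction in \cite{FukanoBounded} makes correspondences rigid by means of distances several times larger than $\diam X$. By \eqref{eq:diam} there is no room for this when $X$ is unbounded, because $\diam K_x=d(o,x)+O(1)$. All we can extract from a correspondence is that very close points go to points that are not as far apart as possible. We attach large stars to a torus, so that even this weak property forces a correspondence to stay near the identity. We then cut the torus along a circle and encode the distances of $X$ in the widths of bridges across the cut. Different bridges wind around the circle different numbers of times.

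Four lemmas are needed. The first is the only step of the construction that uses $(A)$.

\begin{lemma}\label{lem:scales}
If $X$ satisfies $(A)$, there are $1$-Lipschitz functions $a_0\ge a_1\ge\cdots>0$ on $X$ and nonempty bounded sets $Y_0\subseteq Y_1\subseteq\cdots$ with union $X$ such that:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $a_{m+2}\le2^{-m}$ on $Y_m$, and in particular $a_m\to0$ pointwise;
\item any two points of $X$ can be named $y,z$ so that, for some $m\ge0$,
\[
 y\in Y_m\quad\text{and}\quad d(y,z)+2^{-m}\le a_m(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S_0=S_1=\{o\}$. Once a bounded set $S_m$ is defined, let $T_m\supseteq S_m$ be a bounded set satisfying \eqref{eq:A} for $S=S_m$ and $\eta=2^{-m}$, and put
\[
 a_0=d(o,\cdot)+2+\sup_{t\in T_0}d(o,t),\qquad a_m=d(\cdot,S_m)+2^{1-m}\quad(m\ge1).
\]
Continue the recursion by
\[
 Y_m=S_{m+2}=\bigl\{x:a_m(x)\le\sup\{a_m(t):t\in T_{m+1}\cup\overline B_X(o,m)\}\bigr\}.
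\]
The sets $S_m$ are bounded, increase, and exhaust $X$. Hence the functions $a_m$ decrease, and (a) holds. The inequality
\[
 d(y,z)+2^{-m}\le\max\{a_m(y),a_m(z)\}
\]
holds for $y,z\notin T_m$ by \eqref{eq:A}. For $m=0$ it also holds for all other pairs, by the triangle inequality. Given two points, let $m\ge0$ be least such that one of them lies in $T_{m+1}$, and name them so that $a_m(y)\le a_m(z)$. Then the inequality applies, and $y\in Y_m$.
\end{proof}

The next lemma adapts \cite[Lemma~3.4]{FukanoBounded} to families of functions on an unbounded space.

\begin{lemma}\label{lem:partitions}
Let $X$ be separable and satisfy the ball condition. Let $a$ be a $1$-Lipschitz function, let $H>0$, and let $\U$ be a nonempty family of $1$-Lipschitz functions $u$ with $\max\{0,a-H\}\le u\le a$. Then there are successively finer finite partitions $\mathcal P_0=\{\U\},\mathcal P_1,\ldots$ of $\U$ and $1$-Lipschitz functions $a=\omega_0\ge\omega_1\ge\cdots$ tending pointwise to $0$, such that $|u-v|\le\omega_n$ on $X$ whenever $u,v$ lie in one member of $\mathcal P_n$.
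\end{lemma}

\begin{proof}
Fix $o\in X$ and $\eta>0$. Write $\overline B_X(o,H)$ as a finite union of nonempty sets $C$ satisfying \eqref{eq:cover}. Partition $\U$ according to the integers $\lfloor\eta^{-1}\inf_Cu\rfloor$, which take finitely many values. If $u,v$ lie in one class and $x\in C$, then
\[
 u(x)\le\inf_Cu+\diam C\le v(x)+d(o,x)+2\eta.
\]
Outside the ball, $|u(x)-v(x)|\le H\le d(o,x)$. Thus $|u-v|\le d(o,\cdot)+2\eta$ everywhere.

Let $(x_i)$ be dense in $X$. For $n\ge1$, let $\mathcal P_n$ be the common refinement of $\mathcal P_{n-1}$ and the partitions just obtained for $o=x_1,\ldots,x_n$ and $\eta=1/n$. Put $\omega_n=\min\{a,\ d(\cdot,\{x_1,\ldots,x_n\})+2/n\}$.
\end{proof}

In the setting of Lemma~\ref{lem:partitions}, we now define a space of labels for the bridges. The idea of recording inclusions by divisibility of cycle lengths is taken from \cite[Lemma~3.5]{FukanoBounded}.

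Let $[u]_n$ be the member of $\mathcal P_n$ containing $u$. Assign distinct primes to the pairs $(n,Q)$ with $n\ge1$ and $Q\in\mathcal P_n$. Let $N_n(u)$ be the product of the primes of $(i,[u]_i)$ for $1\le i\le n$, with $N_0(u)=1$. On $\Omega=\U\times\ZZ\times\{+,-\}$, define
\[
 (u,j,\sigma)\sim_n(u',j',\sigma')\quad\Longleftrightarrow\quad
 [u]_n=[u']_n\ \text{ and }\ j\equiv j'\pmod{N_n(u)}.
\]
These equivalence relations ignore the signs. Each has finitely many classes, $\sim_0$ has one class, and $\sim_{n+1}$ implies $\sim_n$. Put $g_n(u,x)=\max\{\omega_n(x),\sup_{v\in[u]_n}v(x)\}$, so that
\begin{equation}\label{eq:g}
 u(x)\le g_n(u,x)\le u(x)+\omega_n(x).
\end{equation}
For $\xi=(u,j,\sigma)$ and $\xi'=(u',j',\sigma')$, define
\[
 \delta_x(\xi,\xi')=
 \begin{cases}
 \inf\{\omega_n(x):\xi\sim_n\xi'\},&\sigma=\sigma',\\
 \inf\{g_n(u,x):\xi\sim_n\xi'\},&\sigma\ne\sigma'.
 \end{cases}
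\]

\begin{lemma}\label{lem:labels}
Each $\delta_x$ is a pseudometric on $\Omega$ bounded by $a(x)$, and $\delta_x(\xi,\xi')$ is $1$-Lipschitz in $x$.
\end{lemma}

\begin{proof}
Only the triangle inequality needs an argument. Call the term with index $n$ in the definition of $\delta_x$ the \emph{$n$-cost} of the pair. Let $\xi\sim_n\xi'\sim_{n'}\xi''$, where by symmetry $n\le n'$. Then $\xi\sim_n\xi''$. If $\xi,\xi''$ have equal signs, or if $\xi,\xi'$ have opposite signs, the $n$-cost of $(\xi,\xi'')$ is at most that of $(\xi,\xi')$. Otherwise $\xi,\xi'$ have one sign and $\xi''$ has the other. Let $u'$ be the first coordinate of $\xi'$. By \eqref{eq:g}, the $n$-cost of $(\xi,\xi'')$ is
\[
 g_n(u',x)\le\omega_n(x)+g_{n'}(u',x).
\]
The right side is the $n$-cost of $(\xi,\xi')$ plus the $n'$-cost of $(\xi',\xi'')$. Now take infima.
\end{proof}

The last lemma is a standard variant of the Hex lemma.

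\begin{lemma}\label{lem:annulus}
Give the vertices of a triangulated closed annulus signs, with all vertices positive on one boundary circle and all negative on the other. Call an edge \emph{mixed} if its ends have opposite signs. Then some closed path of mixed edges winds exactly once around the annulus.
\end{lemma}

\begin{proof}
Extend the signs $\pm1$ affinely over the triangles. In each triangle with both signs, the zero set is the segment joining the midpoints of the two mixed edges. Every mixed edge lies in two triangles, so the zero set is a finite union of disjoint simple closed curves. It separates the two boundary circles. The curves cannot all bound discs, since removing finitely many disjoint closed discs from the interior leaves the annulus connected. So one curve is essential, and being simple it has winding number $\pm1$. Push each of its segments, inside its triangle, onto the two mixed edges through their common vertex. The resulting loop lies in the graph of mixed edges and is homotopic there to a closed edge path.
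\end{proof}

\begin{proposition}\label{prop:embedding}
A separable metric space $X$ satisfying condition $(A)$ and the ball condition admits an isometric embedding into $\M$.
\end{proposition}

\begin{proof}
Take $a_m$ and $Y_m$ from Lemma~\ref{lem:scales}. Choose positive integers $k_0\le k_1\le\cdots$ with $a_0\le2^{-m}k_m$ on $Y_m$, and put
\[
 \lambda_m=6k_{m+1},\qquad M_m=8k_m\lambda_m,\qquad L_m=20k_mM_m.
\]
Let $\TT_m=\RR^2/L_m\ZZ^2$, with the metric induced by $\|\cdot\|$. The images of the points of $(M_m/2+M_m\ZZ)^2$ are called \emph{centers}. At each center attach finitely many segments of length $\lambda_m$, each by one endpoint. The segments at one center form a \emph{star}, and their free endpoints are its \emph{tips}. Let $\Lambda_m$ be the resulting compact length space.

To specify the numbers of segments, order the indices as $1\prec0\prec3\prec2\prec5\prec4\prec\cdots$. List all stars in one sequence, going through the spaces $\Lambda_m$ in this order. Recursively, give each star $\Sigma$ of $\Lambda_m$ a number of tips greater than
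\begin{equation}\label{eq:tips}
 2+\sum_{i\preceq m}L_i^2+\sum_{\Sigma'\text{ listed before }\Sigma}\len(\Sigma'),
\end{equation}
where $\len(\Sigma')$ is the total length of the segments of $\Sigma'$.

We next build a pseudometric space over each $\Lambda_m$. Fix $m$ and omit it from the notation. Put $H=\sup_{Y}a$ and
\[
 u_w=\max\{a(w)-d(w,\cdot),\ a-H,\ 0\}\qquad(w\in X).
\]
Apply Lemmas~\ref{lem:partitions} and~\ref{lem:labels} to $\U=\{u_w:w\in X\}$. Let
\[
 V=\bigl(\U\times\RR\times[0,L)\bigr)\sqcup(\Lambda\setminus\TT).
\]
The sets $\{u\}\times\RR\times[0,L)$ are the \emph{strips} of $V$. Define $\pi:V\to\Lambda$ by $\pi(u,t,h)=(t,h)\bmod L$ on the strips, and as the inclusion elsewhere. For $c\in\{0,\ldots,L-1\}$, put
\[
 \beta_c(p)=\min\bigl\{1,\max\{0,\,3-d(\pi p,(c,0))\}\bigr\}.
\]
If $\beta_c(p)>0$, then $p=(u,t,h)$ lies in a strip, there is a unique integer $j$ with $|t-c-jL|<3$, and either $h<3$ or $h>L-3$. Define the \emph{label} $\xi_c(p)\in\Omega$ to be $(u,j,+)$ in the first case and $(u,j,-)$ in the second. For $x\in X$ and $p,q\in V$, put
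\begin{align*}
 e_{c,x}(p,q)&=\min\{\beta_c(p),\beta_c(q)\}\,\delta_x(\xi_c(p),\xi_c(q))+|\beta_c(p)-\beta_c(q)|\,a(x),\\
 d_x(p,q)&=\max\Bigl\{a(x)\min\{1,d(\pi p,\pi q)\},\ \max_c e_{c,x}(p,q)\Bigr\}.
\end{align*}
Here and below, a term containing an undefined label is $0$.

\claim{1}Each $d_x$ is a totally bounded pseudometric on $V$ bounded by $a(x)$, and $d_x(p,q)$ is $1$-Lipschitz in $x$.

Adjoin to $(\Omega,\delta_x)$ a point $*$ at distance $a(x)$ from all others. For $0<\theta<1$, send $p$ to $\xi_c(p)$ if $\theta<\beta_c(p)$, and to $*$ otherwise. Then $e_{c,x}$ is the integral over $\theta$ of the pulled-back pseudometrics. This proves everything except total boundedness. The definition also gives
\begin{equation}\label{eq:upper}
 d_x(p,q)\le a(x)\,d(\pi p,\pi q)+\max_c\delta_x(\xi_c(p),\xi_c(q)).
\end{equation}
Divide $\Lambda$ into finitely many sets of diameter at most $\eps$. Subdivide their preimages according to which labels are defined, and to the signs and $\sim_n$-classes of those labels. By \eqref{eq:upper}, the finitely many resulting sets have diameter at most $\eps a(x)+\omega_n(x)$. Claim 1 follows.

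\medskip
Now restore the index, writing $V_m$, $\pi_m$ and $d_x^m$. Choose $*_m\in V_m$ lying over a center. Let $W=\bigsqcup_{m\ge0}V_m$, and let $W_{\rm even}$ and $W_{\rm odd}$ be the unions over even and odd $m$. Let $r_m:W\to V_m$ be the identity on $V_m$ and equal to $*_m$ elsewhere. Define
\[
 D_x(p,q)=
 \begin{cases}
 \sup_m d_x^m(r_mp,r_mq),&p,q\text{ have the same parity},\\
 a_0(x),&\text{otherwise}.
 \end{cases}
\]
Since $d_x^m\le a_0(x)$, this is a pseudometric. It restricts to $d_x^m$ on $V_m$, and each $r_m$ is $1$-Lipschitz. Base points of equal parity are at distance zero, so $V_m$ lies within $a_m(x)$ of $*_0$ or $*_1$. As $a_m(x)\to0$, the space $K_x=(W,D_x)$ is totally bounded and represents a point of $\M$. The identity correspondence gives $\rho(K_y,K_z)\le d(y,z)$ for all $y,z\in X$.

For the reverse inequality, let $y,z,m$ be as in Lemma~\ref{lem:scales}(b), and put $k=k_m$. The function $u_z$ formed for the index $m$ satisfies
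\begin{equation}\label{eq:uz}
 u_z(z)=a_m(z),\qquad u_z(y)=a_m(z)-d(y,z)\ge2^{-m}.
\end{equation}
Suppose that a correspondence $R$ between $K_y$ and $K_z$ has $\dis R<d(y,z)$. Put $\ell=a_m(z)-\dis R$, so that $\ell>u_z(y)\ge2^{-m}$. Call $q,q'\in W$ \emph{near} if $D_y(q,q')<\ell$.

Choose $\psi:W\to W$ with $(q,\psi q)\in R$ for all $q$. For $0\le j\le m$, put $\Phi_j=\pi_j\circ r_j\circ\psi:W\to\Lambda_j$. Then
\begin{equation}\label{eq:near}
 q,q'\text{ near}\quad\Longrightarrow\quad D_z(\psi q,\psi q')<a_m(z)
 \quad\Longrightarrow\quad d(\Phi_jq,\Phi_jq')<1,
\end{equation}
because $a_m(z)\le a_j(z)$. The middle inequality also shows that $\psi q$ and $\psi q'$ have the same parity. Say that a subset of $W$ \emph{reaches} a tip of $\Lambda_j$ if its image under $\Phi_j$ contains a point at distance less than $1$ from that tip. Every $p\in W$ satisfies $D_z(p,\psi q)\le\dis R<a_m(z)$ for some $q$, so $W$ reaches every tip of $\Lambda_j$.

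Measure distance in a strip of any $V_i$ by the norm of $\RR^2$, and in the preimage of a star by the metric of $\Lambda_i$. Two points of one such set at distance at most $1/k$ have equal labels whenever both labels are defined. By \eqref{eq:upper}, their $D_y$-distance is at most $a_0(y)/k\le2^{-m}$, so they are near. Subdividing geodesics, we obtain for every $s\in\NN$:
\begin{equation}\label{eq:lip}
 d(\Phi_jq,\Phi_jq')\le ks\quad\text{if $q,q'$ are within $s$ in one strip or over one star.}
\end{equation}
Every strip contains points over every center, and points over the same center are at $D_y$-distance zero. Consequently any two points of $W_{\rm even}$ are joined by a chain in which consecutive points are near.

\claim{2}Let $j\in\{m-1,m\}$ and $j\ge0$. The union of the strips of $V_i$ reaches at most $L_i^2$ tips of $\Lambda_j$. The preimage of a star $\Sigma$ reaches at most $\len(\Sigma)$ of them. The set $\bigcup_{i\ge m+2}V_i$ reaches at most two.

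Distinct tips of $\Lambda_j$ are at distance at least $2\lambda_j\ge12k>2(3k+2)$. Hence a set whose image lies in a ball of radius $3k+1$ reaches at most one tip.

Each point of a strip of $V_i$ is within $3$, in its strip, of a point $(u,t,h)$ with $t,h\in\ZZ$ and $3\le h\le L_i-3$. Such points have no labels, so those over one point of $\TT_i$ are at $D_y$-distance zero from each other. By \eqref{eq:near} and \eqref{eq:lip}, the image of all the strips is covered by $L_i^2$ balls of radius $3k+1$. The second assertion follows from \eqref{eq:lip} by cutting $\Sigma$ into unit segments. For the third, $a_{m+2}(y)\le2^{-m}$ shows that every point of $\bigcup_{i\ge m+2}V_i$ is near $*_0$ or $*_1$. This proves Claim 2.

\claim{3}Every point $q$ of a strip of $V_m$ satisfies $d(\Phi_mq,\pi_mq)\le L_m/10$.

We first show that every tip of $\Lambda_m$ is reached by
\[
 W'=\bigcup_{i\preceq m}V_i\ \cup\bigcup_{i\ge m+2}V_i.
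\]
If $m$ is even, then $W'=W$. Let $m$ be odd. Every odd $i\le m$ satisfies $i\prec m-1$. By Claim 2 and \eqref{eq:tips}, $W_{\rm odd}$ does not reach all tips of $\Lambda_{m-1}$. So some $q\in W_{\rm even}$ reaches one of them. Then $r_{m-1}\psi q\ne*_{m-1}$, and hence $\psi q\in V_{m-1}\subseteq W_{\rm even}$. Following chains of near points, we get $\psi(W_{\rm even})\subseteq W_{\rm even}$. Thus $\Phi_m$ maps $W_{\rm even}$ to the center $\pi_m(*_m)$, and all tips of $\Lambda_m$ are reached by $W_{\rm odd}\subseteq W'$.

From now on we again omit the index $m$. Let $\Sigma$ be a star of $\Lambda$, with center $b$. By Claim 2 and \eqref{eq:tips}, some tip of $\Sigma$ is reached by the preimage of a star $\Sigma'$ of $\Lambda$ that is not listed before $\Sigma$. Let $b'$ be the center of $\Sigma'$. By \eqref{eq:lip},
\begin{equation}\label{eq:pin}
 d(\Phi q,b)\le k\lambda+1+\lambda<M/2\qquad(q\in\pi^{-1}(b')).
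\end{equation}
We show that $\Sigma'=\Sigma$ by descending induction over the finitely many stars of $\Lambda$. If $\Sigma'$ were listed after $\Sigma$, the induction hypothesis would give $d(\Phi q,b')<M/2$ for the same points $q$. Then $d(b,b')<M$, which is impossible for distinct centers. So \eqref{eq:pin} holds with $b'=b$ for every center $b$.

An arbitrary point $q$ of a strip is within $M/2$, in that strip, of a point over a center. Hence $d(\Phi q,\pi q)\le kM/2+M/2+M/2\le2kM=L/10$. This proves Claim 3.

\medskip
We finish by comparing winding numbers. Since $u_z(y)<\ell$, there are $n,s\in\NN$ with
\[
 u_z(y)+\omega_n(y)+a(y)/s<\ell.
\]
Put $N=N_n(u_z)$. Triangulate the annulus $(\RR/NL\ZZ)\times[-L/4,L/4]$ by the square grid of mesh $1/s$, with one diagonal in each square. To a vertex $v=(t,h)$, where $0\le t<NL$, associate the point $\hat v=(u_z,t,h\bmod L)\in V$. Let $v,v'$ be adjacent. If $\xi_c(\hat v)$ and $\xi_c(\hat v')$ are both defined, their integer coordinates are congruent modulo $N$, so they are $\sim_n$-equivalent. By \eqref{eq:g} and \eqref{eq:upper}, the points $\hat v$ and $\hat v'$ are near.

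Let $\overline\Phi$ be $\Phi$ followed by the $1$-Lipschitz retraction $\Lambda\to\TT$ that collapses each star to its center. By Claim 3,
\[
 \overline\Phi(\hat v)=\pi(\hat v)+\zeta(v),\qquad\zeta(v)\in\RR^2,\quad\|\zeta(v)\|\le L/10.
\]
For an oriented edge $vv'$ with displacement vector $\overrightarrow{vv'}\in\RR^2$, put
\[
 \Delta(v,v')=\overrightarrow{vv'}+\zeta(v')-\zeta(v).
\]
This vector has norm less than $L/2$ and represents $\overline\Phi(\hat v')-\overline\Phi(\hat v)$. Thus $\|\Delta(v,v')\|<1$ by \eqref{eq:near}. We use subscripts $1,2$ for the coordinates of these vectors.

For $v=(t,h)$, put $G(v)=h+\zeta_2(v)$. Call $v$ positive if $G(v)\ge0$, and negative otherwise. The upper boundary circle is positive and the lower one is negative. Lemma~\ref{lem:annulus} gives a closed path of mixed edges that winds once. Summing over its edges,
\begin{equation}\label{eq:winding}
 \sum\Delta_1(v,v')=\pm NL.
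\end{equation}

Let $vv'$ be an edge of this path. Since $G(v')-G(v)=\Delta_2(v,v')$, we have $|G(v)|,|G(v')|<1$. The second coordinate of $\overline\Phi(\hat v)$ is $G(v)$ modulo $L$, so $\overline\Phi(\hat v)$ is not a center. Therefore $p^v=r_m\psi(\hat v)$ lies in a strip, say $p^v=(u^v,t^v,h^v)$, and likewise for $v'$. Choose $c$ within $1/2$ of $t^v$ modulo $L$. Then $\beta_c(p^v)=\beta_c(p^{v'})=1$, and the two labels have opposite signs. By \eqref{eq:near} and \eqref{eq:uz},
\[
 \delta_z\bigl(\xi_c(p^v),\xi_c(p^{v'})\bigr)\le d_z(p^v,p^{v'})<a(z)=u_z(z).
\]
Hence, for some $i$, the labels are $\sim_i$-equivalent and $g_i(u^v,z)<u_z(z)$. In particular,
\[
 u_z\notin[u^v]_i=[u^{v'}]_i.
\]

Let $\nu\ge1$ be least with $u_z\notin[u^v]_\nu$, and let $P(v)$ be the prime assigned to $(\nu,[u^v]_\nu)$. This prime depends only on $u^v$, and it does not divide $N=N_n(u_z)$. Since $\nu\le i$, we have $P(v)=P(v')$, so $P(v)$ has a constant value $P$ along the path. Also $P$ divides $N_i(u^v)$, so the integer coordinates $j,j'$ of the two labels are congruent modulo $P$.

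The number $t^{v'}-t^v-(j'-j)L$ has absolute value less than $6$ and is congruent to $\Delta_1(v,v')$ modulo $L$. It therefore equals $\Delta_1(v,v')$, and
\[
 t^{v'}-t^v\equiv\Delta_1(v,v')\pmod{PL}.
\]
Summing over the closed path and using \eqref{eq:winding}, we get $0\equiv\pm NL\pmod{PL}$. So $P$ divides $N$, a contradiction. Hence $\rho(K_y,K_z)=d(y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (ii), (iii) and (iv) is Proposition~\ref{prop:intrinsic}. The implications (i)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i) are Propositions~\ref{prop:necessary} and~\ref{prop:embedding}.
\end{proof}

\section{Proof of the Distortion Formula}\label{sec:distortion}

We change the metric twice, first to obtain the ball condition and then to obtain $(A)$. The first change uses the distances to an increasing sequence of finite sets, a device familiar from embeddings into $c_0$; compare \cite{KL}.

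\begin{proof}[Proof of Theorem~\ref{thm:distortion}]
Let $D_0$ be the right side of the formula, and note that $D_0\le2$. A map satisfying \eqref{eq:bilip} sends $\overline B_X(x,r)$ into $\overline B_\M(K_x,r)$. Proposition~\ref{prop:necessary} and \eqref{eq:diam} therefore give
\[
 \alpha_X(\overline B_X(x,r))\le Dr,\qquad\diam\overline B_X(o,r)\le D(r+\diam K_o).
\]
Thus $c_\M(X)\ge D_0$.

For the converse, choose a dense sequence $(x_n)$ with $x_1=o$. Put $f_n=d(\cdot,\{x_1,\ldots,x_n\})$ and
\[
 d'(x,y)=\max\Bigl\{D_0^{-1}d(x,y),\ \sup_n|f_n(x)-f_n(y)|\Bigr\}.
\]
This is a metric with $D_0^{-1}d\le d'\le d$. Let $B$ be the closed $d'$-ball of radius $r$ about $x_n$. Then $f_n\le r$ on $B$, so $B\subseteq\bigcup_{i\le n}\overline B_X(x_i,r)$. For any $\eps>0$, the set $B$ is therefore a finite union of sets of $d$-diameter at most $D_0(r+\eps)$. Subdivide them so that each of $f_1,\ldots,f_n$ varies by at most $\eps$ on every piece. For $i>n$ we have $0\le f_i\le r$ on $B$. Hence all pieces have $d'$-diameter at most $r+\eps$. Since the centers $x_n$ are dense, $(X,d')$ satisfies the ball condition. If $X$ is bounded, Theorem~\ref{thm:main} embeds $(X,d')$ isometrically, and the distortion $D_0$ is attained.

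In general, write $|x|=d(o,x)=d'(o,x)$, fix $0<\theta<1$, and put
\[
 d''(x,y)=\max\bigl\{\theta d'(x,y),\ \bigl||x|-|y|\bigr|\bigr\}.
\]
Then $\theta D_0^{-1}d\le d''\le d$ and $d''(o,x)=|x|$. A $d''$-ball of radius $r$ lies in a $d'$-ball of radius $r/\theta$. It is thus a finite union of sets of $d'$-diameter at most $(r+\eps)/\theta$ on which $|\cdot|$ varies by at most $\eps$. So $(X,d'')$ satisfies the ball condition.

If $|x|\le|y|$, then $f_n(x),f_n(y)\in[0,|y|]$ for all $n$. As $|y|\to\infty$, it follows that
\[
 d'(x,y)\le\max\bigl\{D_0^{-1}\diam\overline B_X(o,|y|),\ |y|\bigr\}\le(1+o(1))|y|.
\]
Consequently
\[
 |y|-d''(x,y)\ge\min\bigl\{(1-\theta-o(1))|y|,\ |x|\bigr\},
\]
which tends to infinity with $|x|$. By Lemma~\ref{lem:examples}, $(X,d'')$ satisfies $(A)$, so it embeds isometrically by Theorem~\ref{thm:main}. Hence $c_\M(X)\le D_0/\theta$. Let $\theta\to1$.
\end{proof}

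\section{Proof of the Sharpness Theorem}\label{sec:sharp}

The obstruction comes from two integers attached to a sequence that diverges in $\M$.

A set is \emph{$s$-connected} if any two of its points are joined in it by a finite chain with steps at most $s$. For $s>0$, a compact space has finitely many maximal $s$-connected subsets, its \emph{$s$-components}. Put
\[
 \mu_n(K)=\inf\{s>0:K\text{ has at most $n$ $s$-components}\}.
\]
A correspondence $R$ carries $s$-connected sets to $(s+\dis R)$-connected sets, so $\mu_n$ is $1$-Lipschitz on $\M$. Similarly,
\[
 b(K)=\inf\{s:K\text{ is a union of two sets of diameter at most }s\}
\]
is $1$-Lipschitz. Invariants of these two kinds were related to Gromov--Hausdorff distances in \cite{TuzhilinMST,ITBorsuk}.

\begin{definition}\label{def:type}
Let $0\le m\le n$ be integers with $n\ge1$. A sequence $(K_k)$ in $\M$ has \emph{type $(n,m)$} if, for some $C>0$, each $K_k$ can be partitioned into nonempty $C$-connected \emph{pieces} $K_k^1,\ldots,K_k^n$ such that:
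\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the distances between different pieces tend to infinity with $k$;
\item $\diam K_k^j\to\infty$ for $j\le m$, and $\diam K_k^j\le C$ for $j>m$.
\end{enumerate}
It has \emph{type $(\infty,\infty)$} if, for each $s>0$, the number of $s$-components of $K_k$ tends to infinity. Types are ordered coordinatewise.
\end{definition}

\begin{lemma}\label{lem:type}
Every sequence in $\M$ has a subsequence that has a type.
\end{lemma}

\begin{proof}
Pass to a subsequence along which, for each $s\in\NN$, the number of $s$-components has a limit $n(s)\in\NN\cup\{\infty\}$. If $n(s)=\infty$ for all $s$, the type is $(\infty,\infty)$. Otherwise the nonincreasing function $n(s)$ has a constant finite value for all $s\ge C$, for some $C\in\NN$. After discarding finitely many terms, the $C$-components satisfy (a). Passing to a further subsequence, renumbering the pieces and enlarging $C$ gives (b).
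\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $(K_l)$ and $(J_k)$ be sequences in $\M$ of types $\sigma$ and $\tau$, where $\sigma\le\tau$ and $\diam K_l\to\infty$. Then every $O\in\M$ satisfies
\[
 \limsup_{k\to\infty}\ \limsup_{l\to\infty}\ \bigl(\rho(K_l,J_k)-\rho(K_l,O)\bigr)\le0.
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$ and put $r_l=\rho(K_l,O)+\eps$, so that $r_l\to\infty$. Cover $O$ by $N$ nonempty sets of diameter at most $\eps/2$. Then each $K_l$ is covered by $N$ nonempty sets of diameter at most $r_l$, which we call \emph{patches}. Choose $E>\diam O$ that also exceeds the constants $C$ of Definition~\ref{def:type} for whichever of the two types are finite. Note that $\diam K_l\le r_l+E$.

For all large $k$, and then all large $l$, we shall find a partition of $J_k$ into nonempty sets $Q_i$ and a cover of $K_l$ by nonempty sets $P_i$ such that
\begin{equation}\label{eq:PQ}
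 \diam(P_i\cup P_{i'})\le r_l\quad\text{whenever}\quad\operatorname{dist}(Q_i,Q_{i'})<E.
\end{equation}
The correspondence $\bigcup_iP_i\times Q_i$ then has distortion at most $\max\{r_l,\diam J_k\}$. This equals $r_l$ for large $l$, which proves the proposition.

If $\tau=(\infty,\infty)$, take for $Q_i$ the $E$-components of $J_k$. There are at least $N$ of them for large $k$, and we take for $P_i$ the patches, with repetitions.

Now let $\tau$ be finite and $\sigma=(n,m)$. For large $k$ the pieces of $J_k$ are more than $E$ apart, so they can be treated separately. Assume $r_l\ge E$. For $m<j\le n$, pair $J_k^j$ with $K_l^j$. For $j>n$, pair $J_k^j$ with any single point of $K_l$.

Let $j\le m$. Consider the patches that meet $K_l^j$, and call two of them adjacent if they contain points at distance at most $r_l$ from each other. This graph is connected, since $K_l^j$ is $r_l$-connected. So some walk with at most $2N$ terms visits all its vertices. Between consecutive patches of the walk insert, as singletons, two points that witness their adjacency. Repeating the last term if necessary, we obtain sets $P_0,\ldots,P_{6N}$ that cover $K_l^j$ and satisfy $\diam(P_i\cup P_{i+1})\le r_l$.

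Since $\sigma\le\tau$, for large $k$ the piece $J_k^j$ contains points $q_0,q_1$ with $d(q_0,q_1)>6NE$. Put
\[
 Q_i=\bigl\{q\in J_k^j:\min\{6N,\lfloor d(q_0,q)/E\rfloor\}=i\bigr\}\qquad(0\le i\le6N).
\]
These sets are nonempty because $J_k^j$ is $E$-connected. Moreover, $\operatorname{dist}(Q_i,Q_{i'})<E$ implies $|i-i'|\le1$. Thus \eqref{eq:PQ} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $\upsilon$ be the ultrametric on $\NN$ with $\upsilon(n,n')=\max\{n,n'\}$ for $n\ne n'$. Give $Z=\NN\times[0,\eps]$ the proper metric
\[
 d\bigl((n,s),(n',s')\bigr)=\upsilon(n,n')+|s-s'|.
\]
Coloring $(n,s)$ by $\lfloor s/\eta\rfloor$ proves $(F)$, and hence (iii) and (iv). If $S$ is bounded, then $d((n,s),S)\ge n$ for all large $n$. This gives \eqref{eq:A} for $\eta\ge\eps$.

Suppose that $x\mapsto K_x$ is an isometric embedding of $Z$. For each $s$, choose a subsequence of $(K_{(n,s)})_n$ that has a type. Its diameters tend to infinity by \eqref{eq:diam}. There are only countably many types, so two values $s\ne s'$ give the same one. Apply Proposition~\ref{prop:obstruction} with the sequence for $s$ as $(K_l)$, the sequence for $s'$ as $(J_k)$, and $O=K_{(1,s)}$. For each $k$ and all large $l$, we have $\rho(K_l,J_k)-\rho(K_l,O)=|s-s'|>0$, a contradiction.

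\smallskip
(b) On the orthant, $\|x-y\|\le\max\{\|x\|,\|y\|\}$. For any point $o$, coloring $x$ by the signs of the coordinates of $x-o$ proves $(F)$, and hence (iii) and (iv).

For $s,t\ge0$, let $K_{s,t}=\{0,s\}\times[0,t]^2\subseteq(\RR^3,\|\cdot\|)$. Parametrizing all these spaces by $\{0,1\}\times[0,1]^2$ shows that
\[
 \rho(K_{s,t},K_{s',t'})\le\max\{|s-s'|,|t-t'|\}.
\]
Equality holds because $\mu_1(K_{s,t})=s$ and $b(K_{s,t})=t$. This settles $n\le2$.

It remains to exclude an isometric embedding $x\mapsto K_x$ of $[0,\infty)^3$. By the type of a sequence of points whose norms tend to infinity, we mean a type of its image.

\claim{1}Let $(z^l)$ and $(y^k)$ have types $\sigma\le\tau$. If $z_i^l=\|z^l\|$ for infinitely many $l$, then $y_i^k\to\infty$.

For $x=(s,s,s)$ and large $l$ we have $\|z^l-x\|=\|z^l\|-s$. Also $\|z^l-y^k\|\ge\|z^l\|-y_i^k$ for infinitely many $l$. Proposition~\ref{prop:obstruction} with $O=K_x$ gives $\liminf_ky_i^k\ge s$, and $s$ is arbitrary. This proves the claim.

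\medskip
Choose $t_k\to\infty$ so that $(t_ke_i)_k$ has a type $\tau_i=(n_i,m_i)$ for each $i=1,2,3$. By Claim 1 these types are pairwise incomparable. In particular they are finite and the $n_i$ are distinct. After permuting coordinates, assume $n_1<n_3<n_2$. Claim 1 also shows that
\begin{equation}\label{eq:face}
 \text{no sequence in the face $\{x_3=0\}$ has a type comparable with $\tau_3$.}
\end{equation}

The function $\mu(x)=\mu_{n_3}(K_x)$ is continuous. Along a sequence of type $(n,m)$ it is bounded if $n\le n_3$, and it tends to infinity if $n>n_3$. So $\mu(t_ke_1)$ is bounded and $\mu(t_ke_2)\to\infty$. Fix an integer $s>\sup_k\mu(t_ke_1)$. For each large $k$, the segment from $t_ke_1$ to $t_ke_2$ contains a point at which $\mu=s$, and this point has norm at least $t_k/2$. A subsequence of these points has a type $(n,m)$ with $n\le n_3$. By \eqref{eq:face}, $m>m_3$.

A $C$-connected set of sufficiently large diameter contains $s$ points at mutual distances greater than $s$. Hence we can choose a term $y^s$ of the subsequence, with $\|y^s\|\ge s$, such that $K_{y^s}$ contains $m_3+1$ disjoint sets with two properties. Each of them is at distance greater than $s$ from its complement, and each contains $s$ points at mutual distances greater than $s$.

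Now let $s\to\infty$. Since $\mu(y^s)=s$, a subsequence of $(y^s)$ has a type $(n',m')$ with $n'>n_3$. By \eqref{eq:face}, $m'<m_3$, so this type is finite. Let $C'$ be its constant, and take a term with $s>\max\{n',C'\}$. Each of the $m_3+1$ sets above is then a union of pieces. Two of its $s$ separated points lie in one piece, which must be among the first $m'$. Thus $m'\ge m_3+1$, a contradiction.
\end{proof}

Theorem~\ref{thm:distortion} settles the almost isometric embedding problem for all metric spaces. The following part of the isometric problem is left.

\begin{problem}
Among the separable spaces that satisfy the ball condition and have $\Theta$ bounded below, but fail condition $(A)$, which admit an isometric embedding into $\M$?
\end{problem}

\end{document}
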